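\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{concl}[theorem]{Conclusion}
\newtheorem{qst}[theorem]{Question}
\newtheorem*{theorem-x}{Theorem}
\newtheorem*{concl-x}{Conclusion}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cont}[theorem]{Context}

\newcommand{\de}{\mathcal{D}}
\newcommand{\ba}{\mathfrak{B}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\vp}{\varphi}
\newcommand{\rstr}{{\upharpoonright}}
\newcommand{\ma}{\mathbf{a}}
\newcommand{\mb}{\mathbf{b}}
\newcommand{\mc}{\mathbf{c}}
\newcommand{\mx}{\mathbf{x}}
\newcommand{\bv}[1]{[\![#1]\!]}

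\begin{document}

\title[Simple theories and strong cardinals]{A strong cardinal suffices for the ultrapower characterization of simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malliaris and Shelah proved, from a supercompact cardinal, that some regular ultrafilter saturates exactly the simple theories. We prove this from a strong cardinal. If $\kappa$ is strong, then every $\lambda>\kappa$ carries a regular ultrafilter whose ultrapowers are $\lambda^+$-saturated for all simple theories and $\kappa^{++}$-saturated for no others. For $\lambda=\kappa^+$ it is enough that $\kappa$ be $(\kappa+3)$-strong, or $(\kappa+2)$-strong under GCH. We also show that any construction of such an ultrafilter from a Boolean algebra with the $\lambda$-chain condition entails a generic form of strongness, and that one measurable cardinal is not enough for such a construction.
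\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Theories in this paper are complete and countable. A regular ultrafilter $\de$ on $\lambda$ is \emph{good for} $T$ when $M^\lambda/\de$ is $\lambda^+$-saturated for every $M\models T$. Keisler \cite{Ke} defined $T'\trianglelefteq T$ to mean that each regular ultrafilter good for $T$ is good for $T'$. Shelah \cite{Sh90} proved that the stable theories form an initial segment of this order.

The corresponding theorem for simplicity is due to Malliaris and Shelah \cite[\S 8]{MS16}. They assume that $\sigma$ is supercompact and that $\lambda=\mu^+$, for a cardinal $\mu\geq\sigma$ satisfying some arithmetic conditions. They then construct a regular ultrafilter on $\lambda$ which is good for $T$ if and only if $T$ is simple, and they raise the problem of eliminating the large cardinal.

Much has since been proved in ZFC. Some regular ultrafilter is good for exactly the low theories \cite{U1}. Keisler's order has continuum many classes \cite{MS21}. The simple theories form an initial segment of the interpretability order \cite{MS19}; since that order is finer than Keisler's, this does not produce an ultrafilter. For the characterization of simplicity itself, the hypothesis has, to our knowledge, remained a supercompact cardinal. This includes Ulrich's general construction \cite{U3}, which is the closest earlier work. It uses Boolean algebras coming from iterated forcing and permits any $\lambda>\mu$, but it needs a supercompact to reach the simple theories which are not low.

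\subsection{Results}
Recall that $\kappa$ is \emph{$\gamma$-strong} if it is the critical point of an elementary embedding $j:V\to W$, with $W$ transitive, $j(\kappa)>\gamma$ and $V_\gamma\subseteq W$. It is \emph{strong} if this holds for all $\gamma$. Supercompact cardinals are strong, and a strong cardinal has lower consistency strength than a Woodin cardinal \cite[\S 26]{Ka}. Our exact hypothesis is the following.

\begin{defn}\label{d:enough}
Let $\kappa<\lambda$. Say that $\kappa$ is \emph{strong enough for $\lambda$} if there are an elementary $j:V\to W$, with $W$ transitive and critical point $\kappa$, and a regular cardinal $\theta$ such that:
\begin{enumerate}
\item[(a)] $2^\lambda\leq\theta<j(\kappa)$;
\item[(b)] every bounded subset of $\theta$ belongs to $W$.
\end{enumerate}
\end{defn}

No closure of $W$ under sequences is required.

\begin{theorem-x}[Main theorem, \ref{t:main} and \ref{c:cases} below]
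Suppose $\kappa$ is strong enough for $\lambda$. There is a regular ultrafilter $\de$ on $\lambda$ such that, for every structure $M$ in a countable signature:
\begin{enumerate}
\item if $Th(M)$ is simple, then $M^\lambda/\de$ is $\lambda^+$-saturated;
\item if $Th(M)$ is not simple, then $M^\lambda/\de$ is not $\kappa^{++}$-saturated.
\end{enumerate}
The hypothesis holds for all $\lambda>\kappa$ when $\kappa$ is strong. It holds for $\lambda=\kappa^+$ when $\kappa$ is $(\kappa+3)$-strong, and also when $\kappa$ is $(\kappa+2)$-strong and $2^{\kappa^+}=\kappa^{++}$.
\end{theorem-x}

Taking $\kappa=\sigma$ recovers both theorems of \cite[\S 8]{MS16}, for all the cardinals allowed there.

\begin{concl-x}[\ref{c:keisler} below]
If some $\kappa$ is $(\kappa+3)$-strong, then every theory below a simple theory in Keisler's order is simple.
\end{concl-x}

We do not obtain the theorem in ZFC. We do show that a hypothesis of this general kind is unavoidable for the method used here and in \cite{MS16,U3}, where a chain condition is what prevents saturation.

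\begin{theorem-x}[\ref{t:limit} and \ref{c:LU} below]
Suppose a regular ultrafilter on $\lambda$ is built from a Boolean algebra with the $\lambda$-c.c.\ and is good for exactly the simple theories. Then there is a nontrivial elementary $i:V\to\bar V$ such that $\mcp(\lambda)$ is contained in a generic extension $\bar V[G]\subseteq V$. In the model $L[U]$ with one measurable cardinal there is no such ultrafilter.
\end{theorem-x}

\subsection{For set theorists}
The set-theoretic result is Theorem \ref{t:exist}. It provides a $\kappa$-complete ultrafilter on a $\kappa^+$-c.c.\ complete Boolean algebra which has multiplicative refinements for a large class of sequences of length $\lambda$. Its statement and proof, in \S\ref{s:systems} and \S\ref{s:exist}, use no model theory.

\section{Overview and preparation}

\subsection{Why does a strong cardinal suffice?}
We must solve $2^\lambda$ problems, each by adding $\lambda$ elements to a filter, and the final ultrafilter must be countably complete. An increasing union of countably complete filters need not extend to a countably complete filter, so a direct induction fails. In \cite{MS16} this is overcome by averaging over a supercompactness measure.

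We instead run the induction on the other side of an embedding $j:V\to W$. Our algebra is a product of factors indexed by cardinals $\epsilon<\kappa$, and conditions in the $\epsilon$-th factor have size $<\epsilon$. Its image under $j$ has a $\theta$-th factor, whose conditions are large enough to record solutions. The solutions lie on the range of $j$, so the partial functions we build need not belong to $W$. The main new point, Lemma \ref{l:outer}, is that these external functions can still be extended to meet any maximal antichain in $W$. The reason is that an antichain involves so few coordinates that the relevant part of the function does belong to $W$.

Several ingredients are borrowed. Forcing with small nonforking types goes back to Shelah \cite{Sh80}. Such forcings are iterated in \cite{SU}, and the iterations are applied to Keisler's order in \cite{U3}. The closure operation in \S\ref{s:simple} follows the presentations of \cite{MS16}. Definition \ref{d:system} is a relative of the weak Freese--Nation property \cite{FKS}. Building generic objects over the target of an embedding, with prescribed values on its range, is familiar from lifting arguments; see \cite{Cu}.

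\subsection{Structure of the paper}
In \S\ref{s:systems} we define amalgamation systems and iterate them, and in \S\ref{s:simple} we find them in simple theories. The ultrafilter on a Boolean algebra is built in \S\ref{s:exist}. In \S\ref{s:types} we realize and omit types. The main theorem is in \S\ref{s:main}, the partial converse in \S\ref{s:limit}, and questions in \S\ref{s:q}.

\subsection{Basic definitions and quoted results}
A family of sets is \emph{point-finite} if each point lies in finitely many of its members. A filter on $\lambda$ is \emph{regular} if it contains a point-finite family $\langle R_\alpha:\alpha<\lambda\rangle$. It is \emph{good} if every decreasing map $u\mapsto C_u$ from $[\lambda]^{<\aleph_0}$ to the filter has a refinement $C'_u\subseteq C_u$ in the filter with $C'_{u\cup v}=C'_u\cap C'_v$.

\begin{fact}[Malliaris and Shelah {\cite[Theorem 8.1]{MS13}}]\label{f:exist}
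If $\ba$ is a complete Boolean algebra with the $\lambda^+$-c.c.\ and $|\ba|\leq2^\lambda$, there is a surjective homomorphism $\pi:\mcp(\lambda)\to\ba$ such that $\de_0=\pi^{-1}(\{1\})$ is a regular good filter.
\end{fact}

The result is stated there for excellent filters, which the same paper shows to be good. Given such a $\pi$ and an ultrafilter $\de_*$ on $\ba$, the preimage $\de=\pi^{-1}(\de_*)$ is a regular ultrafilter on $\lambda$. We say that $\de$ is \emph{built from} $(\ba,\de_*,\pi)$.

\begin{obs}\label{o:lift}
Let $\pi$ be as in \ref{f:exist} and let $|I|\leq\lambda$. Suppose $\mx_i\in\ba$ and $B_u\subseteq\lambda$ satisfy $\bigwedge_{i\in u}\mx_i\leq\pi(B_u)$ for all nonempty finite $u\subseteq I$. Then there is a point-finite family $\langle X_i:i\in I\rangle$ with $\pi(X_i)=\mx_i$ and $\bigcap_{i\in u}X_i\subseteq B_u$ for all such $u$.
\end{obs}

\begin{proof}
Assume $I\subseteq\lambda$ and choose $Y_i$ with $\pi(Y_i)=\mx_i$. The sets
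\[ C_u=\bigcap_{\emptyset\neq v\subseteq u\cap I}\Big(B_v\cup\big(\lambda\setminus\bigcap_{i\in v}Y_i\big)\Big) \]
belong to $\de_0$. Take $C'_u$ by goodness and $R_i$ by regularity, and let $X_i=Y_i\cap C'_{\{i\}}\cap R_i$.
\end{proof}

We write $A\downarrow_C B$ for nonforking independence.

\begin{fact}[see \cite{GIL}]\label{f:simple}
In a simple theory, forking equals dividing. Independence satisfies symmetry, transitivity, monotonicity, finite character and extension. Each type in finitely many variables does not fork over some countable subset of its domain. The independence theorem holds: if $N$ is a model, $N\subseteq A\cap B$, $A\downarrow_N B$, and $p\in S(A)$, $q\in S(B)$ are nonforking extensions of one type over $N$, then $p\cup q$ does not fork over $N$.
\end{fact}

\begin{fact}[Shelah {\cite[III.7.11]{Sh90}}]\label{f:tree}
If $T$ is not simple, there are a formula $\vp(\bar x,\bar y)$ and tuples $\bar a_\eta$, for $\eta\in{}^{\omega>}\omega$, in a model of $T$ with the following properties. The formulas $\vp(\bar x,\bar a_\eta)$ along any branch are consistent. If $\eta\neq\nu$ have the same length, then $\vp(\bar x,\bar a_\eta)\wedge\vp(\bar x,\bar a_\nu)$ is inconsistent.
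\end{fact}

This is the dichotomy between $TP_1$ and $TP_2$. A witness to $TP_1$ already has this form. From a $TP_2$ array $\langle\bar b_{n,m}\rangle$, put $\bar a_\eta=\bar b_{\ell(\eta),c(\eta)}$ with $c:{}^{\omega>}\omega\to\omega$ injective.

\section{Definition of ``amalgamation system''}\label{s:systems}

\begin{defn}\label{d:system}
An \emph{amalgamation system} on a set $I$ is a pair $(K,f)$ as follows.
\begin{enumerate}
\item $K$ is a nonempty set of finite partial functions from $I$ to $2$, closed under restriction. For $s\in K$ and $i\in I$, some extension of $s$ in $K$ is defined at $i$. A partial function is called \emph{$K$-consistent} if all its finite restrictions are in $K$.
\item $f:[I]^{<\aleph_0}\to[I]^{\leq\aleph_0}$. A set $X\subseteq I$ is called \emph{$f$-closed} if $f(u)\subseteq X$ for all finite $u\subseteq X$.
\item If $h,h'$ are $K$-consistent, have $f$-closed domains, and agree where both are defined, then $h\cup h'$ is $K$-consistent.
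\end{enumerate}
In the \emph{trivial} system, $K$ contains all finite partial functions and $f$ is constantly $\emptyset$.
\end{defn}

A $K$-consistent $h$ can be extended consistently to any new point $i$. Otherwise there are finite $u_0,u_1$ with $(h\rstr u_\ell)\cup\{(i,\ell)\}\notin K$ for $\ell=0,1$, and $h\rstr(u_0\cup u_1)$ violates (1).

For a partial function $p$ on $\mathrm{Ord}\times I$, write $p|\xi=p\rstr(\xi\times I)$, and let $p_\xi$ be the partial function $i\mapsto p(\xi,i)$. For $y\subseteq\mathrm{Ord}\times I$, let $y_\xi=\{i:(\xi,i)\in y\}$.

\begin{defn}\label{d:iter}
Let $\theta$ be regular and uncountable. A \emph{$\theta$-iteration on $I$} of length $\zeta_*$ consists of posets $\PP_\zeta$, for $\zeta\leq\zeta_*$, and $\PP_\xi$-names $(\dot K_\xi,\dot f_\xi)$ for amalgamation systems on $I$, for $\xi<\zeta_*$. Here $\PP_\zeta$ is the set of partial functions $p$ from $\zeta\times I$ to $2$ such that $|p|<\theta$ and, for each $\xi<\zeta$,
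\[ p|\xi\in\PP_\xi\quad\text{and}\quad p|\xi\Vdash\text{``$p_\xi$ is $\dot K_\xi$-consistent.''} \]
Larger functions are stronger. Call $p$ \emph{full} if, whenever $p_\xi\neq\emptyset$, the condition $p|\xi$ also forces that $\dom(p_\xi)$ is $\dot f_\xi$-closed.
\end{defn}

\begin{lemma}\label{l:iter}
In a $\theta$-iteration the following hold for $\xi\leq\zeta\leq\zeta_*$.
\begin{enumerate}
\item The union of a chain of fewer than $\theta$ members of $\PP_\zeta$ is in $\PP_\zeta$.
\item If $p\in\PP_\zeta$ and $p|\xi\subseteq q\in\PP_\xi$, then $p\cup q\in\PP_\zeta$. Hence $\PP_\xi$ is a complete suborder of $\PP_\zeta$.
\item The full conditions are dense in $\PP_\zeta$.
\item If $p,q\in\PP_\zeta$ are full and $p\cup q$ is a function, then $p\cup q\in\PP_\zeta$.
\item Every antichain of $\PP_\zeta$ has size at most $2^{<\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), check by induction that each initial part of the union is a condition. In (1), use that consistency has finite character.

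(3) Let $p\in\PP_\zeta$, let $\xi<\zeta$, and let $u\subseteq\dom(p_\xi)$ be finite. By (1), $\PP_\xi$ adds no sequences of length $<\theta$ from the ground model. So there are $v$, $h$ and $q\supseteq p|\xi$ in $\PP_\xi$ such that $h\supseteq p_\xi$ has domain $\dom(p_\xi)\cup v$, and $q$ forces that $\dot f_\xi(u)=v$ and $h$ is $\dot K_\xi$-consistent. Replace $p|\xi$ by $q$ and $p_\xi$ by $h$. The result is a condition, by (2) at $\xi+1$. Using (1), do this for all pairs $(\xi,u)$ with $p_\xi\neq\emptyset$ and $u\subseteq\dom(p_\xi)$ finite; there are fewer than $\theta$ of them. Repeating the process $\omega$ times gives a full condition.

(4) Inductively, $(p\cup q)|\xi$ is a condition extending $p|\xi$ and $q|\xi$. It forces $p_\xi\cup q_\xi$ to be consistent: this is clear if one of the two is empty, and follows from \ref{d:system}(3) otherwise.

(5) By the $\Delta$-system lemma, among $(2^{<\theta})^+$ two-valued functions of size $<\theta$ there are two whose union is a function \cite[VII.6.10]{Ku80}. Now apply (3) and (4).
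\end{proof}

\section{Proof that simple theories give amalgamation systems}\label{s:simple}

\begin{cont}\label{c:model}
In this section:
\begin{enumerate}
\item $T$ is simple, and $\langle a_e:e\in E\rangle$ lists a model $N\models T$, possibly with repetitions. For $A\subseteq E$ let $N_A=\{a_e:e\in A\}$.
\item $E$ is an algebra with countably many finitary operations and $E_0$ is a countable subalgebra. For each subalgebra $A\supseteq E_0$ we have $N_A\preceq N$.
\item $I(A)$ is the set of pairs $(\vp(x,\bar y),\bar e)$, where $\bar e$ is a tuple from $A$ of the same length as $\bar y$. Let $I=I(E)$.
\item A partial function $h$ from $I$ to $2$ \emph{describes} the set of formulas containing $\vp(x,\bar a_{\bar e})$ when $h(\vp,\bar e)=1$ and $\neg\vp(x,\bar a_{\bar e})$ when $h(\vp,\bar e)=0$.
\item $K$ is the set of finite $h$ describing a partial type which does not fork over $N_{E_0}$.
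\end{enumerate}
\end{cont}

\begin{lemma}\label{l:simple}
There is $f$ such that $(K,f)$ is an amalgamation system on $I$.
\end{lemma}

\begin{proof}
Condition \ref{d:system}(1) follows from the extension property. Well-order $E$. For each $e$ choose a countable $C_e\subseteq E_{<e}$ such that $a_e\downarrow_{N_{C_e}}N_{E_{<e}}$. Call $A\subseteq E$ \emph{closed} if it is a subalgebra containing $E_0$, and $C_e\subseteq A$ for every $e\in A$. Closed sets are preserved by intersections and directed unions, and finite sets have countable closures.

We first show that closed sets $A,B$ satisfy
\begin{equation}\label{e:ind}
N_A\downarrow_{N_{A\cap B}}N_B.
\end{equation}
We prove this for the traces of $A$ and $B$ on initial segments of $E$, by induction. Limit steps follow from finite character and monotonicity. At the step which adds $e$, let $A',B'$ be the traces on $E_{<e}$ and let $C'=A'\cap B'$. If $e\notin A\cup B$ there is nothing to prove, so by symmetry assume $e\in A$. Since $C_e\subseteq A'$, we have $a_e\downarrow_{N_{A'}}N_{B'}$. The inductive hypothesis and transitivity give
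\[ N_{A'}a_e\downarrow_{N_{C'}}N_{B'}. \]
This is the required statement if $e\notin B$. If $e\in B$, move $a_e$ into the base to get $N_{A'}a_e\downarrow_{N_{C'}a_e}N_{B'}a_e$. This proves (\ref{e:ind}).

For finite $u\subseteq I$, let $A_u$ be the least closed set containing the indices occurring in $u$, and put $f(u)=I(A_u)$. An $f$-closed set $X$ equals $I(A)$, where $A$ is the closed set $\bigcup\{A_u:u\in[X]^{<\aleph_0}\}$.

Now let $h,h'$ be as in \ref{d:system}(3), with domains $I(A)$ and $I(B)$. They describe complete types $p$ over $N_A$ and $p'$ over $N_B$ which do not fork over $N_{E_0}$. As $I(A)\cap I(B)=I(A\cap B)$, these types have the same restriction to the model $N_{A\cap B}$. By (\ref{e:ind}) and the independence theorem, $p\cup p'$ does not fork over $N_{A\cap B}$. By extension and transitivity it does not fork over $N_{E_0}$. So $h\cup h'$ is $K$-consistent.
\end{proof}

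\section{Existence of amalgamating ultrafilters}\label{s:exist}

\begin{defn}\label{d:amalg}
An ultrafilter $\de_*$ on a complete Boolean algebra $\ba$ is \emph{$\lambda$-amalgamating} if the following holds. Suppose $(\dot K,\dot f)$ is a $\ba$-name for an amalgamation system on $\lambda$, $h:\lambda\to2$, and
\[ \mb_u:=\bv{h\rstr u\in\dot K}\in\de_*\quad\text{for all finite }u\subseteq\lambda. \]
Then there are $\mx_\alpha\in\de_*$, for $\alpha<\lambda$, such that $\bigwedge_{\alpha\in u}\mx_\alpha\leq\mb_u$ for all finite $u$.
\end{defn}

\begin{theorem}\label{t:exist}
Suppose $\kappa$ is strong enough for $\lambda$. There are a complete Boolean algebra $\ba$ and an ultrafilter $\de_*$ on $\ba$ such that:
\begin{enumerate}
\item[(a)] $\ba$ has the $\kappa^+$-c.c., has size at most $2^\lambda$, and adds no countable sequences of ordinals;
\item[(b)] $\de_*$ is $\kappa$-complete, and is disjoint from some maximal antichain of size $\kappa$;
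\item[(c)] $\de_*$ is $\lambda$-amalgamating.
\end{enumerate}
\end{theorem}

We begin by studying an iteration from outside the model in which it is defined.

\begin{cont}\label{c:outer}
Until the end of Lemma \ref{l:outer}:
\begin{enumerate}
\item $\theta$ is regular and uncountable, and $W$ is a transitive inner model of ZFC containing every bounded subset of $\theta$.
\item $\langle\PP_\zeta,\dot K_\xi,\dot f_\xi\rangle$ is, in $W$, a $\theta$-iteration on $I$. Conditions, fullness and forcing are understood in the sense of $W$.
\item We fix in $W$ a family of maximal antichains $A_{\xi,u}\subseteq\PP_\xi$, for $u\subseteq I$ finite. Each $w\in A_{\xi,u}$ decides $\dot K_\xi\cap{}^u2$, and forces $\dot f_\xi(u)$ to equal a particular countable set $v(\xi,u,w)\in W$.
\item A set $x$ is \emph{small} if $x\in W$ and $W\models|x|\leq2^{<\theta}$. By \ref{l:iter}(5), antichains belonging to $W$ are small.
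\end{enumerate}
\end{cont}

\begin{obs}\label{o:small}
If $x$ is small, $z\subseteq x$ and $|z|<\theta$, then $z\in W$.
\end{obs}

\begin{proof}
Using an injection in $W$, we may assume that $x$ consists of bounded subsets of $\theta$. As $\theta$ is regular, an enumeration of $z$ is coded by a subset of $\delta\times\delta$ for some $\delta<\theta$. By G\"odel pairing, this code is in $W$.
\end{proof}

\begin{defn}\label{d:outer}
An \emph{outer condition for $\zeta$} is a partial function $g$ from $\zeta\times I$ to $2$, not necessarily in $W$, such that $|g|<\theta$ and:
\begin{enumerate}
\item[$(*)$] for each $\xi<\zeta$ and finite $s\subseteq g_\xi$, some $p\in\PP_\xi$ with $p\subseteq g$ forces $s\in\dot K_\xi$.
\end{enumerate}
For finite $u\subseteq\dom(g_\xi)$, say that $g$ \emph{settles} $(\xi,u)$ if there is $w\in A_{\xi,u}$ with
\[ w\subseteq g,\qquad w\Vdash g_\xi\rstr u\in\dot K_\xi,\qquad v(\xi,u,w)\subseteq\dom(g_\xi). \]
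Call $g$ \emph{settled} if it settles every such pair with $g_\xi\neq\emptyset$.
\end{defn}

We will use the following immediate properties. The union of a chain of fewer than $\theta$ outer conditions for $\zeta$ is an outer condition for $\zeta$. If $g$ is an outer condition for $\zeta$ and $\xi\leq\zeta$, then $g|\xi$ is one for $\xi$. If moreover $g'\supseteq g|\xi$ is an outer condition for $\xi$, then $g\cup g'$ is one for $\zeta$. Finally, a settled pair stays settled when $g$ is extended.

\begin{claim}\label{c:cover}
Let $g$ be a settled outer condition for $\zeta$ and let $x\subseteq\zeta\times I$ be small. There is a full $p\in\PP_\zeta$ with $g\rstr x\subseteq p\subseteq g$.
\end{claim}

\begin{proof}
In $W$, close off in $\omega$ steps to get a small $y$, with $x\subseteq y\subseteq\zeta\times I$, having the following property. Whenever $y_\xi\neq\emptyset$, $u\subseteq y_\xi$ is finite and $w\in A_{\xi,u}$, we have $\dom(w)\subseteq y$ and $v(\xi,u,w)\subseteq y_\xi$.

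Let $p=g\rstr y$. By \ref{o:small}, $p\in W$, and it has size $<\theta$ there. Suppose inductively that $p|\xi\in\PP_\xi$, and that $p_\xi\neq\emptyset$. Given a finite $u\subseteq\dom(p_\xi)$, let $w$ witness that $g$ settles $(\xi,u)$. By the choice of $y$, we have $w\subseteq p|\xi$ and $v(\xi,u,w)\subseteq\dom(p_\xi)$. So $p|\xi$ forces both $p_\xi\rstr u\in\dot K_\xi$ and $\dot f_\xi(u)\subseteq\dom(p_\xi)$. It follows that $p$ is a full condition.
\end{proof}

\begin{lemma}\label{l:outer}
Let $g$ be an outer condition for $\zeta$.
\begin{enumerate}
\item $g$ extends to a settled outer condition for $\zeta$.
\item Any finitely many members of $\PP_\zeta$ which are subsets of $g$ have a common extension in $\PP_\zeta$.
\item If $A\in W$ is a maximal antichain of $\PP_\zeta$, then some outer condition for $\zeta$ includes both $g$ and a member of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
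We prove the three statements together, for all $g$, by induction on $\zeta$.

\emph{Proof of (1).} It is enough to extend $g$ so as to settle one given pair $(\xi,u)$, where $\xi<\zeta$. For we can then settle the fewer than $\theta$ pairs arising from $g$ one after another, repeat this $\omega$ times, and take the union.

By (3) for $\xi$, extend $g$ below $\xi$ so that it includes some $w\in A_{\xi,u}$. By $(*)$, and by (2) for $\xi$, the condition $w$ is compatible with a condition forcing $g_\xi\rstr u\in\dot K_\xi$. As $w$ decides this statement, $w$ forces it.

It remains to put the countably many elements of $v(\xi,u,w)$ into $\dom(g_\xi)$. We add them one at a time. Let $i\notin\dom(g_\xi)$. Applying (3) for $\xi$ fewer than $\theta$ times, extend $g$ below $\xi$ so that it includes some $w_t\in A_{\xi,t\cup\{i\}}$ for each finite $t\subseteq\dom(g_\xi)$. We claim that for some $\ell<2$,
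\[ w_t\Vdash(g_\xi\rstr t)\cup\{(i,\ell)\}\in\dot K_\xi\quad\text{for all finite }t\subseteq\dom(g_\xi). \]
If not, choose a counterexample $t_\ell$ for each $\ell$, so that $w_{t_\ell}$ forces the negation. By $(*)$, some $p\subseteq g$ in $\PP_\xi$ forces $g_\xi\rstr(t_0\cup t_1)\in\dot K_\xi$. By (2) for $\xi$, the conditions $p,w_{t_0},w_{t_1}$ have a common extension. This extension forces a failure of \ref{d:system}(1), which is impossible. So $\ell$ exists, and $g\cup\{((\xi,i),\ell)\}$ is an outer condition.

\emph{Proof of (2).} By (1) we may assume $g$ is settled. Apply \ref{c:cover} to the union of the domains of the given conditions.

\emph{Proof of (3).} Again assume $g$ is settled. Refining $A$ in $W$, we may assume that its members are full. The set $x=\bigcup_{r\in A}\dom(r)$ is small. Let $p$ be given by \ref{c:cover}, and choose $r\in A$ compatible with $p$. Since $g\rstr\dom(r)\subseteq p$, the union $g\cup r$ is a function.

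To check $(*)$ for $g\cup r$, let $s\subseteq(g\cup r)_\xi$ be finite. By \ref{c:cover}, there is a full $p'\subseteq g$ which includes $g\rstr(\{\xi\}\times\dom(s))$. By \ref{l:iter}(4), $p'\cup r\in\PP_\zeta$. Then $(p'\cup r)|\xi$ is a subset of $g\cup r$ which forces $s\in\dot K_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Fix $j:V\to W$ and $\theta$ as in \ref{d:enough}. Let $\Lambda=2^\lambda$. Then $\Lambda^\lambda=\Lambda$ and $\operatorname{cf}(\Lambda)>\lambda>\kappa$. Let $R$ be the set of regular uncountable cardinals below $\kappa$. Since $\kappa$ is inaccessible, $|R|=\kappa$.

\medskip\noindent\emph{Step 1: the algebra.}
Let $Y$ be the set of pairs $(\epsilon,p)$, where $\epsilon\in R$ and $p$ is a partial function from $\Lambda\times\lambda$ to $2$ of size $<\kappa$. A pair $(K,f)$ on $\lambda$ is determined by $K$ and the relation $\alpha\in f(u)$. So we may regard it as a subset of a fixed set $Z$ of size $\lambda$. A \emph{code} is a function $\tau:Z\to[Y]^{\leq\kappa}$. For $G\subseteq Y$ let $\tau[G]=\{z\in Z:\tau(z)\cap G\neq\emptyset\}$.

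There are $\Lambda$ triples $(\tau,h,A)$ in which $\tau$ is a code, $h:\lambda\to2$ and $A\in[Y]^{\leq\kappa}$. List them as $\langle(\tau^\xi,h^\xi,A^\xi):\xi<\Lambda\rangle$, each appearing cofinally often.

We define, simultaneously for all $\epsilon\in R$, an $\epsilon$-iteration $\langle\PP^\epsilon_\xi:\xi\leq\Lambda\rangle$ on $\lambda$. At stage $\xi$, let
\[ \Sm_\xi=\{(\epsilon,p):\epsilon\in R,\ p\in\PP^\epsilon_\xi\} \]
be the disjoint sum of the posets already built. Let $(\dot K_\xi,\dot f_\xi)$ be an $\Sm_\xi$-name for $\tau^\xi[\dot G]$ if this is an amalgamation system, and for the trivial system otherwise. Below $(\epsilon,\emptyset)$ this is a $\PP^\epsilon_\xi$-name, and we use it to continue the $\epsilon$-th iteration.

Let $\Sm=\Sm_\Lambda=\bigcup_{\xi<\Lambda}\Sm_\xi$ and let $\ba$ be its Boolean completion. We identify conditions with their images in $\ba$. By \ref{l:iter}(5), each summand has only antichains of size $<\kappa$. So $\ba$ has the $\kappa^+$-c.c., and $|\ba|\leq\Lambda^\kappa=\Lambda$. By \ref{l:iter}(1), $\ba$ adds no countable sequences of ordinals. This proves (a).

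\medskip\noindent\emph{Step 2: a chain of outer conditions.}
Apply $j$ to the family of iterations. Since $\theta\in j(R)$, the image has a $\theta$-th member $\langle\QQ_\eta:\eta\leq j(\Lambda)\rangle$. In $W$ this is a $\theta$-iteration on $j(\lambda)$, so \ref{c:outer} applies to it. We build an increasing sequence $\langle g^\xi:\xi<\Lambda\rangle$, where $g^\xi$ is an outer condition for $j(\xi)$.

Start with $g^0=\emptyset$. At limits take unions, which is allowed since $\Lambda\leq\theta$. To obtain $g^{\xi+1}$ from $g^\xi$, perform the following two operations in order.
\begin{enumerate}
\item[(i)] Suppose $A^\xi$ is a maximal antichain of $\Sm_\xi$. Then $\{q:(\theta,q)\in j(A^\xi)\}$ is a maximal antichain of $\QQ_{j(\xi)}$ belonging to $W$. By \ref{l:outer}(3), pass to an outer condition for $j(\xi)$ which includes one of its members.
\item[(ii)] Add the set $\{((j(\xi),j(\alpha)),h^\xi(\alpha)):\alpha<\lambda\}$, provided that the result is an outer condition for $j(\xi)+1$.
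\end{enumerate}
An operation whose proviso fails is skipped. Let $H$ be the set of $q\in\QQ_{j(\Lambda)}$ which are included in some $g^\xi$, and define
\[ \de_*=\{\mb\in\ba:(\theta,q)\leq j(\mb)\text{ for some }q\in H\}. \]

\medskip\noindent\emph{Step 3: completeness.}
The family $\de_*$ is upward closed. It has the finite intersection property, by \ref{l:outer}(2) and elementarity.

Let $\langle\mb_i:i<\delta\rangle$ be a maximal antichain of $\ba$, with $\delta<\kappa$. Refine it to a maximal antichain $A\subseteq\Sm$, and choose $\xi$ with $A^\xi=A\subseteq\Sm_\xi$. Then $A$ is a maximal antichain of $\Sm_\xi$, so (i) gives $q\in H$ with $(\theta,q)\in j(A)$. Since $j(\delta)=\delta$, we have $(\theta,q)\leq j(\mb_i)$ for some $i<\delta$.

Thus $\de_*$ meets every maximal antichain of size $<\kappa$, and is therefore a $\kappa$-complete ultrafilter. For $\epsilon\in R$, the condition $j((\epsilon,\emptyset))=(\epsilon,\emptyset)$ is incompatible with every $(\theta,q)$. So $\de_*$ is disjoint from the maximal antichain $\{(\epsilon,\emptyset):\epsilon\in R\}$. This proves (b).

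\medskip\noindent\emph{Step 4: amalgamation.}
Let $(\dot K,\dot f)$, $h$ and $\mb_u$ be as in \ref{d:amalg}. By the chain condition there is a code $\tau$, whose values are subsets of $\Sm$, such that $\tau[\dot G]=(\dot K,\dot f)$ is forced. For each finite $u$ choose $q_u\in H$ with $(\theta,q_u)\leq j(\mb_u)$. Since $\operatorname{cf}(\Lambda)>\lambda$, there is $\xi$ such that $(\tau^\xi,h^\xi)=(\tau,h)$, all values of $\tau$ are subsets of $\Sm_\xi$, and every $q_u$ is included in $g^\xi$.

If $G$ is generic for $\Sm$, then $\tau[G]=\tau[G\cap\Sm_\xi]$. This object is already an amalgamation system in $V[G\cap\Sm_\xi]$, because no countable sequences are added and \ref{d:system}(3) passes to inner models. So $\dot K_\xi=\dot K$ is forced.

Each $q_u$ belongs to $\QQ_{j(\xi)}$. By elementarity and \ref{l:iter}(2), it forces there that $j(h\rstr u)\in j(\dot K_\xi)$. The finite subfunctions of $\{(j(\alpha),h(\alpha)):\alpha<\lambda\}$ are exactly the functions $j(h\rstr u)$. Hence the $q_u$ witness $(*)$ at the coordinate $j(\xi)$. As $\lambda<\theta$, operation (ii) was carried out at stage $\xi$.

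For $\alpha<\lambda$ let
\[ \mx_\alpha=\bigvee\{(\epsilon,p)\in\Sm:p(\xi,\alpha)=h(\alpha)\}. \]
The condition $q_{\{\alpha\}}\cup\{((j(\xi),j(\alpha)),h(\alpha))\}$ belongs to $H$, and it witnesses that $\mx_\alpha\in\de_*$. A generic filter containing $\mx_\alpha$ for all $\alpha\in u$ contains a single $(\epsilon,p)$ with $h\rstr u\subseteq p_\xi$. That condition forces $h\rstr u\in\dot K_\xi=\dot K$. So $\bigwedge_{\alpha\in u}\mx_\alpha\leq\mb_u$, which proves (c).
\end{proof}

\section{Types in the ultrapower}\label{s:types}

In this section $\kappa<\lambda$, $\kappa$ is regular and uncountable, the pair $(\ba,\de_*)$ satisfies \ref{t:exist}(a)--(c), and $\de$ is built from $(\ba,\de_*,\pi)$.

\begin{theorem}\label{t:sat}
If $T$ is simple and $M\models T$, then $M^\lambda/\de$ is $\lambda^+$-saturated.
\end{theorem}

\begin{proof}
We may assume $M$ is infinite. Fix a $1$-type over at most $\lambda$ elements of $M^\lambda/\de$. Choose Skolem functions for $M$ and let them act coordinatewise on $M^\lambda$. Let $E\subseteq M^\lambda$ be a subalgebra of size $\lambda$ containing representatives of the parameters. For $\bar e$ from $E$ put
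\[ \|\psi(\bar e)\|=\pi(\{t<\lambda:M\models\psi(\bar e[t])\}). \]
Any ultrafilter $F$ on $\ba$, whether in $V$ or generic over $V$, gives a quotient structure $N^F$ with elements $e/F$, for $e\in E$. Because of the Skolem functions, the proof of \L o\'s's theorem shows that
\begin{equation}\label{e:los}
N^F\models\psi(\bar e/F)\iff\|\psi(\bar e)\|\in F,
\end{equation}
and that each nonempty subalgebra of $E$ gives an elementary submodel of $N^F$.

In particular $N^{\de_*}\preceq M^\lambda/\de$. Extend the given type to $p\in S(N^{\de_*})$. Choose a nonempty countable subalgebra $E_0$ such that $p$ does not fork over $E_0/\de_*$. Let $I=I(E)$ as in \ref{c:model}; it has size $\lambda$. Let $h:I\to2$ describe $p$. For finite $u\subseteq I$, let $\chi_u(x,\bar e_u)$ be the conjunction of the formulas and negated formulas specified by $h\rstr u$.

If $G$ is generic for $\ba$, then $T$ is still simple in $V[G]$, and $N^G,E,E_0$ satisfy \ref{c:model} there. So Lemma \ref{l:simple} gives a name $(\dot K,\dot f)$ for an amalgamation system on $I$ such that
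\[ \mb_u:=\bv{h\rstr u\in\dot K}=\bv{\chi_u(x,\bar e_u/\dot G)\text{ does not fork over }E_0/\dot G}. \]

We check that $\mb_u\in\de_*$. Let $\ma$ be the meet of those values $\|\psi(\bar e)\|$, with $\bar e$ from $\bar e_u\cup E_0$, which belong to $\de_*$. There are countably many, so $\ma\in\de_*$. By (\ref{e:los}), $\ma$ forces that $\bar e_uE_0$ has the same type in $N^{\dot G}$ as in $N^{\de_*}$. For each $k$, the statement that $\chi_u(x,\bar e_u)$ $k$-divides over $E_0$ says that a certain first-order theory, determined by this type, is consistent. Consistency is absolute, and forking equals dividing. Hence $\ma\leq\mb_u$.

Since $\de_*$ is $\lambda$-amalgamating, there are $\mx_i\in\de_*$, for $i\in I$, with
\[ \bigwedge_{i\in u}\mx_i\leq\mb_u\leq\|\exists x\,\chi_u(x,\bar e_u)\|. \]
The second inequality holds because nonforking formulas are consistent. By \ref{o:lift} there is a point-finite family of sets $X_i\in\de$ such that $M\models\exists x\,\chi_u(x,\bar e_u[t])$ whenever $t\in\bigcap_{i\in u}X_i$. For each $t$ let $d[t]$ be a witness for $u=\{i:t\in X_i\}$. Then $d/\de$ realizes $p$.
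\end{proof}

The other half is essentially known. The argument is adapted from \cite[\S 5]{MS16}, and \cite{U2} has a general theorem of this kind. We include a proof for our setting.

\begin{claim}\label{c:nonsat}
If $T$ is not simple and $M\models T$, then $M^\lambda/\de$ is not $\kappa^{++}$-saturated.
\end{claim}

\begin{proof}
We first find sets of ordinals $w^\beta_\epsilon$, for $\beta<\kappa^+$ and $\epsilon<\kappa$, of size $<\kappa$ and with maximum $\beta$, such that:
\begin{enumerate}
\item[$(\dagger)$] if $\alpha<\beta$, then $w^\alpha_\epsilon$ is an initial segment of $w^\beta_\epsilon$ for all large $\epsilon<\kappa$.
\end{enumerate}
Proceed by induction on $\beta$. Take an increasing sequence $\langle\beta_i:i<\delta\rangle$ below $\beta$, with $\delta\leq\kappa$, such that each $\alpha<\beta$ is at most some $\beta_i$. Choose strictly increasing $\epsilon_i<\kappa$ so that $w^{\beta_{i'}}_\epsilon$ is an initial segment of $w^{\beta_i}_\epsilon$ whenever $i'<i$ and $\epsilon\geq\epsilon_i$. Put
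\[ w^\beta_\epsilon=\{\beta\}\cup\bigcup\{w^{\beta_i}_\epsilon:\epsilon_i\leq\epsilon\}. \]
The union is over fewer than $\kappa$ sets, which form a chain under end extension. So $(\dagger)$ is maintained.

Let $\langle\mc_\epsilon:\epsilon<\kappa\rangle$ be a maximal antichain disjoint from $\de_*$. By \ref{o:lift} there are pairwise disjoint $C_\epsilon\subseteq\lambda$ with $\pi(C_\epsilon)=\mc_\epsilon$. By $\kappa$-completeness of $\de_*$, each tail $\bigcup_{\epsilon\geq\epsilon_*}C_\epsilon$ is in $\de$. Fix also a point-finite family $\langle R_\beta:\beta<\kappa^+\rangle$ in $\de$, and let $\vp$ be as in \ref{f:tree}.

For $t\in C_\epsilon$, consider the finite set $F_t=\{\beta:t\in R_\beta\}$. We choose tuples $\bar a_\beta[t]$ in $M$, for $\beta\in F_t$, so that:
\begin{enumerate}
\item[(i)] if $F\subseteq F_t$ and the sets $w^\beta_\epsilon$, for $\beta\in F$, form a chain under end extension, then $\{\vp(\bar x,\bar a_\beta[t]):\beta\in F\}$ is consistent;
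\item[(ii)] if $\alpha\neq\beta$ are in $F_t$ and $w^\alpha_\epsilon,w^\beta_\epsilon$ have the same order type, then $\vp(\bar x,\bar a_\alpha[t])\wedge\vp(\bar x,\bar a_\beta[t])$ is inconsistent.
\end{enumerate}
To do so, let $l_0<\dots<l_m$ be the order types which occur. Label by distinct integers the initial segments of these sets which have one of these order types. Assign to $\beta$ the sequence $\eta_\beta$ of labels of initial segments of $w^\beta_\epsilon$, in increasing order of length. The tuples $\bar a_{\eta_\beta}$ of \ref{f:tree} satisfy (i) and (ii). This is a finite first-order pattern, so it also occurs in $M$. Define the remaining values $\bar a_\beta[t]$ arbitrarily.

By $(\dagger)$ and (i), the set $\{\vp(\bar x,\bar a_\beta/\de):\beta<\kappa^+\}$ is finitely satisfiable. Suppose $\bar d/\de$ realizes it. Then
\[ Y_\beta=\{t\in R_\beta:M\models\vp(\bar d[t],\bar a_\beta[t])\}\in\de, \]
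so $\pi(Y_\beta)\wedge\mc_{\epsilon(\beta)}>0$ for some $\epsilon(\beta)<\kappa$. There are $\kappa^+$ ordinals $\beta$ with the same value $\epsilon=\epsilon(\beta)$ and the same order type of $w^\beta_\epsilon$. For these $\beta$, the sets $Y_\beta\cap C_\epsilon$ are pairwise disjoint by (ii). Their images under $\pi$ contradict the $\kappa^+$-c.c.
\end{proof}

\section{The characterization of simplicity from a strong cardinal}\label{s:main}

\begin{theorem}\label{t:main}
Suppose $\kappa$ is strong enough for $\lambda$. There is a regular ultrafilter $\de$ on $\lambda$ such that, for each structure $M$ in a countable signature, the following are equivalent:
\begin{enumerate}
\item $Th(M)$ is simple;
\item $M^\lambda/\de$ is $\lambda^+$-saturated;
\item $M^\lambda/\de$ is $\kappa^{++}$-saturated.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\ba$ and $\de_*$ from \ref{t:exist} and $\pi$ from \ref{f:exist}, and let $\de$ be built from them. Then (1) implies (2) by \ref{t:sat}, (2) implies (3) since $\lambda\geq\kappa^+$, and (3) implies (1) by \ref{c:nonsat}.
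\end{proof}

\begin{obs}\label{c:cases}
In each of the following cases $\kappa$ is strong enough for $\lambda$:
\begin{enumerate}
\item $\kappa$ is strong and $\lambda>\kappa$;
\item $\kappa$ is $(\kappa+3)$-strong and $\lambda=\kappa^+$;
\item $\kappa$ is $(\kappa+2)$-strong, $\lambda=\kappa^+$ and $2^\lambda=\lambda^+$.
\end{enumerate}
\end{obs}

\begin{proof}
In (1), take $\theta=(2^\lambda)^+$ and a $\theta$-strong embedding. In (2) let $\nu=2^\lambda\leq|V_{\kappa+2}|$, and in (3) let $\nu=\lambda\leq|V_{\kappa+1}|$. In both cases put $\theta=\nu^+\geq2^\lambda$. A bounded subset of $\theta$ is coded by an element of $V_{\kappa+3}$ or $V_{\kappa+2}$ respectively, so it lies in $W$. Hence $W$ computes $\lambda$, $\nu$ and $\theta$ correctly. As $j(\kappa)$ is inaccessible in $W$, we get $\theta<j(\kappa)$.
\end{proof}

\begin{concl}\label{c:keisler}
Suppose some $\kappa$ is $(\kappa+3)$-strong. If $T$ is simple and $T'\trianglelefteq T$, then $T'$ is simple.
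\end{concl}

\begin{proof}
The ultrafilter of \ref{t:main} on $\kappa^+$ is good for $T$, hence for $T'$.
\end{proof}

\section{How much strength the method requires}\label{s:limit}

We quote two further results.

\begin{fact}[Ulrich \cite{U1}, see also \cite{U2}]\label{f:low}
Suppose $\de$ on $\lambda$ is built from $(\ba,\de_*,\pi)$, where $\ba$ has the $\lambda$-c.c.\ and $\de_*$ is not countably complete. Then $\de$ is not good for any theory which is not low.
\end{fact}

\begin{fact}[see \cite{HS}]\label{f:HS}
If $\de_*$ is a countably complete ultrafilter on a complete Boolean algebra $\ba$, then $V^\ba/\de_*$ is well-founded. Its transitive collapse has the form $\bar V[G]$, where $i:V\to\bar V$ is elementary and $G$ is $\bar V$-generic for $i(\ba)$. If $\de_*$ misses a maximal antichain, then $i$ is nontrivial.
\end{fact}

\begin{theorem}\label{t:limit}
Suppose $\de$ on $\lambda$ is built from $(\ba,\de_*,\pi)$, where $\ba$ has the $\lambda$-c.c., and $\de$ is good for exactly the simple theories. Then $\de_*$ is countably complete and misses a maximal antichain, and in the notation of \ref{f:HS}, $\mcp(\lambda)\subseteq\bar V[G]$.
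\end{theorem}

\begin{proof}
There are simple theories which are not low \cite{CK}, so $\de_*$ is countably complete by \ref{f:low}. Suppose $\ma=\bigwedge\de_*$ were nonzero. Then $\ma\in\de_*$, and \ref{o:lift}, with every $\mx_i$ equal to $\ma$, would make $\de$ good for every theory. So $\ma=0$. The complement of $\de_*$ is then dense, and contains a maximal antichain.

Let $X\subseteq\lambda$. For $\alpha<\lambda$, choose a name $\dot\gamma_\alpha$ for an ordinal which represents $\alpha$ in $\bar V[G]$. These names have at most $\lambda$ possible values in total. Identify these values with distinct vertices of a model $M$ of the theory of the random graph. By \ref{o:lift} there are $e_\alpha\in M^\lambda$ with $\|e_\alpha=\gamma\|=\bv{\dot\gamma_\alpha=\gamma}$ for every such value $\gamma$, in the notation of \ref{t:sat}. It follows that $\|e_\alpha=e_\beta\|=\bv{\dot\gamma_\alpha=\dot\gamma_\beta}$. In particular the elements $e_\alpha/\de$ are distinct.

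The random graph is simple. So there is $d\in M^\lambda$ such that $\mb_\alpha:=\|d\text{ is adjacent to }e_\alpha\|$ lies in $\de_*$ exactly when $\alpha\in X$. We have $\mb_\alpha\wedge\bv{\dot\gamma_\alpha=\dot\gamma_\beta}\leq\mb_\beta$. Hence the name $\dot Y=\{(\dot\gamma_\alpha,\mb_\alpha):\alpha<\lambda\}$ satisfies $\bv{\dot\gamma_\beta\in\dot Y}=\mb_\beta$. The set $Y\in\bar V[G]$ which it represents has $Y\cap\lambda=X$.
\end{proof}

A \emph{$\rho$-model} is an inner model $L[U]$ in which $U\in L[U]$ is a normal measure on $\rho$. By Kunen \cite{Ku70} (see \cite[\S 20]{Ka}), for each $\rho$ there is at most one such $U$. Moreover, a $\rho$-model satisfies GCH, has $\rho$ as its only measurable cardinal, and contains no $\rho'$-model with $\rho'<\rho$.

\begin{concl}\label{c:LU}
If $V=L[U]$ is a $\rho$-model, no ultrafilter satisfies the hypothesis of \ref{t:limit}.
\end{concl}

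\begin{proof}
Suppose one does. Then $\de_*$ induces a nonprincipal countably complete ultrafilter on an antichain of size $<\lambda$, so $\rho<\lambda$. The critical point of $i$ is measurable, so $i(\rho)>\rho$. By GCH, $U$ is coded by a subset of $\lambda$, and so $U\in\bar V[G]$.

Thus some forcing over $\bar V$ produces a model with a $\rho$-model, and hence so does a sufficiently large L\'evy collapse. By uniqueness of the measure and homogeneity of the collapse, $\bar V$ already has a $\rho$-model. But $\bar V$ is an $i(\rho)$-model, a contradiction.
\end{proof}

\section{Further questions}\label{s:q}

Theorem \ref{t:limit} places $\mcp(\lambda)$ in a generic extension of the target model, while Definition \ref{d:enough} places it in the target model itself.

\begin{qst}
What is the exact consistency strength of the hypothesis of Theorem \ref{t:limit}?
\end{qst}

In \ref{c:cases}(3), the instance of GCH serves only to make the construction short enough.

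\begin{qst}
Does a $(\kappa+2)$-strong cardinal suffice for the conclusion of Theorem \ref{t:main} at $\lambda=\kappa^+$, whatever the value of $2^{\kappa^+}$?
\end{qst}

Finally, the problem raised in \cite{MS16} remains. By \ref{c:LU}, a positive solution through Fact \ref{f:exist} must allow algebras with antichains of size $\lambda$.

\begin{qst}
Does ZFC prove that some regular ultrafilter is good for exactly the simple theories?
\end{qst}

\end{document}
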